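\documentclass[twocolumn,nofootinbib,aps,prd,floatfix]{revtex4}
\usepackage{amsmath,amssymb}
\usepackage{slashed}
\renewcommand{\d}{{\mathrm{d}}}

\begin{document}

\title{Higgs boson pair production through the Dalitz final state at a 100 TeV collider}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We examine Higgs boson pair production at 100~TeV in the final state
$(b\bar{b})(\ell^+\ell^-\gamma)$, previously studied through $h\to Z\gamma$ and
found to be out of reach. We target instead the Dalitz decay $h\to\gamma^*\gamma$
and show analytically that any analysis of $(b\bar{b})(\gamma\gamma)$ carries
over to it, with the signal and backgrounds reduced by a common factor that we
obtain in closed form. Using published diphoton simulations and an estimate of
the additional backgrounds, we find a signal-to-background ratio of 0.45 instead
of 0.02--0.04, and a significance at 30~ab$^{-1}$ of 4.5--6.3$\sigma$ instead of
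1.3--2.3$\sigma$. We specify the detector performance that this requires.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
A central task of a future circular hadron collider (FCC-hh) will be to measure
the Higgs boson self-coupling, $\kappa_\lambda=\lambda/\lambda_\mathrm{SM}$,
through $hh$ production. The leading channel is
$(b\bar{b})(\gamma\gamma)$~\cite{Barr,Contino,Goncalves,Mangano}. With
30~ab$^{-1}$ at 100~TeV it is projected to determine $\kappa_\lambda$ to 3.6\%,
or to 2\% given excellent $b$-jet resolution~\cite{Gallo}.

Rare final states made of a $b\bar{b}$ pair and leptons, $\ell=\{e,\mu\}$, were
surveyed by Papaefstathiou~\cite{AP}. Two of them have since been developed
further: $(b\bar{b})(4\ell)$ reaches about 14\% on $\kappa_\lambda$ with an ideal
detector~\cite{Fontanesi}, and $(b\bar{b})(\ell^+\ell^-)+\slashed{E}_T$ reaches
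22\%~\cite{Gallo}. A third, $(b\bar{b})(\ell^+\ell^-\gamma)$, was analysed
in~\cite{AP} through $h\to Z\gamma$. Its signal-to-background ratio was a few per
cent, and it was judged to be unimportant even at 30~ab$^{-1}$. We know of no
later study that improves on this.

The same final state also arises from $h\to\gamma^*\gamma$, in which one photon
converts internally to a lepton pair. Table~\ref{tab:fs} shows that the region
$m_{\ell\ell}<2.5$~GeV alone has about 60\% of the $Z\gamma$ rate. None of it
passes the selection of~\cite{AP}: leptons above 40 and 35~GeV that are isolated
from each other within $\Delta R=0.2$ have
$m_{\ell\ell}\gtrsim0.2\sqrt{40\times35}~\mathrm{GeV}\simeq7.5$~GeV. In this
article we show that the low-mass region is almost as pure as the diphoton
channel, and that its sensitivity can be calculated from that of the diphoton
channel.

The underlying physics is well established. Internal conversion was described by
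Dalitz~\cite{Dalitz} and by Kroll and Wada~\cite{KW}, and low-mass pairs have
served as substitutes for prompt photons in hadronic
collisions~\cite{Berger,PHENIX}. The Dalitz decay of the Higgs boson was
calculated in~\cite{Abbasabadi,Firan,Dicus} and searched for by CMS~\cite{CMS}.
ATLAS has reported evidence for it~\cite{ATLAS2,ATLAS3}, and we borrow its way of
reconstructing the pair. Our contributions are the application to $hh$
production, the bound that transfers a complete diphoton analysis to this final
state, and the resulting projections.

We have performed no simulation. The event yields below are published Monte Carlo
yields multiplied by an analytic factor, and they inherit the theoretical
uncertainties of their sources. Backgrounds with no diphoton counterpart are only
estimated, and are displayed separately.

Section~\ref{sec:rates} defines the detector parametrization, derives the factor
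and compares it with LHC results. Section~\ref{sec:analysis} applies it at
100~TeV, with the main result in Table~\ref{tab:main}. Section~\ref{sec:conc}
draws the consequences for detector design.

\begin{table*}[t]
\begin{ruledtabular}
\begin{tabular}{llll}
channel & BR & $\sigma(14~\mathrm{TeV})$~(fb) & $\sigma(100~\mathrm{TeV})$~(fb)\\\hline
$hh\to(b\bar{b})(\gamma^*\gamma)\to(b\bar{b})(e^+e^-\gamma)$, $m_{ee}<2.5$~GeV & 0.0062\% & 0.0025 & 0.102\\
$hh\to(b\bar{b})(\gamma^*\gamma)\to(b\bar{b})(\mu^+\mu^-\gamma)$, $m_{\mu\mu}<2.5$~GeV & 0.0019\% & 0.0008 & 0.031\\\hline
$hh\to(b\bar{b})(Z\gamma)\to(b\bar{b})(\ell^+\ell^-\gamma)$ & 0.013\% & 0.005 & 0.21\\
$hh\to(b\bar{b})(\gamma\gamma)$ & 0.263\% & 0.106 & 4.31\\
\end{tabular}
\end{ruledtabular}
\caption{Branching ratios and cross sections before cuts. The last two rows are
from~\cite{AP}. The first two follow from the last row and Eq.~(\ref{eq:Pfull}).}
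\label{tab:fs}
\end{table*}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Event rates and detector parametrization}
\label{sec:rates}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{Detector parametrization}
\label{sec:det}
We treat two leptons of the same flavour and opposite charge, with momenta
$p_\pm$ and mass $m$, as a single object: a `pair'. It has momentum $k=p_++p_-$,
transverse momentum $k_T>30$~GeV and squared mass $q^2=k^2$. We require
\begin{equation}
q^2<M^2,\qquad M=2.5~\mathrm{GeV},
\end{equation}
which keeps it below the $J/\psi$. The pair is isolated as a whole, like a photon,
and its leptons do not enter any lepton veto.

To impose a lepton threshold, we boost along the beam until the pair has zero
rapidity and choose axes such that $k=(m_T,k_T,0,0)$, with $m_T^2=k_T^2+q^2$. Let
$\theta$ and $\phi$ be the angles of the $\ell^+$ in the pair rest frame, with
respect to the direction of flight, and define
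\begin{equation}
u=\beta\cos\theta,\qquad\beta=\sqrt{1-4m^2/q^2}.
\end{equation}
The lepton momenta along that direction are $(k_T\pm u\,m_T)/2$. We demand
\begin{equation}\label{eq:v}
|u|<v=1-2p_0/k_T,\qquad p_0=5~\mathrm{GeV}.
\end{equation}
Since $m_T-k_T\le q^2/(2k_T)$, both leptons then have
$p_T>p_0-M^2/(4k_T)>4.9$~GeV. This matches the thresholds of
about 5~GeV used in~\cite{ATLAS2,ATLAS3}. The cut does not depend on $\phi$.

The response of the detector to pairs is specified by three assumptions.
\begin{itemize}
\item[(a)] A pair passing these cuts is identified with a flat efficiency
$\epsilon$.
\item[(b)] Its momentum is measured with the same resolution as that of a photon.
\item[(c)] A jet, or a single electron, is mistaken for a pair $w/2$ times as
often as it is mistaken for a photon, where $w$ is the factor of
Eq.~(\ref{eq:w}). The ratio of fake to true objects is then the same for pairs
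as for photons.
\end{itemize}
In the spirit of~\cite{AP} we use two parametrizations. The `LHC' one has
$\epsilon=50\%$, the identification and isolation efficiency quoted
in~\cite{ATLAS2} for merged electron pairs. The `ideal' one has $\epsilon=100\%$.
In both, photons and jets are treated as in the diphoton study of Gon\c{c}alves
et al.~\cite{Goncalves}. Its $b$-tagging efficiency is 70\%, as in the LHC
parametrization of~\cite{AP}, and its photon efficiency is
\begin{equation}\label{eq:effgam}
\epsilon_\gamma(k_T)=0.863-1.07\,\mathrm{e}^{-k_T/34.8~\mathrm{GeV}}.
\end{equation}

\subsection{Event rates}
Consider any process that emits a photon through a conserved current $J^\mu$.
When the photon converts, the amplitude is
$eJ_\mu\,\bar{u}(p_-)\gamma^\mu v(p_+)/q^2$. We first recall how this
factorizes~\cite{KW}, in a form adapted to the cut~(\ref{eq:v}).

In the pair rest frame, the sum over lepton spins gives the purely spatial tensor
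$2q^2(\delta^{ij}-\beta^2n^in^j)$, where $n$ is the direction of the $\ell^+$. The
two-lepton phase space is that of one particle of momentum $k$, multiplied by
\begin{equation}
\frac{\d q^2}{2\pi}\,\frac{\beta}{8\pi}\,\frac{\d\Omega}{4\pi}.
\end{equation}
Averaging over $\phi$ makes $n^in^j$ diagonal, with entries $\cos^2\theta$ along
the direction of flight and $\frac12\sin^2\theta$ across it. Using
$1-\frac12\beta^2\sin^2\theta=\frac12(1+u^2)+2m^2/q^2$, we find
\begin{align}\label{eq:fact}
\d\sigma=\frac{\alpha}{4\pi}\frac{\d q^2}{q^2}\,\d u\,
\Big\{&\Big[\frac{1+u^2}{2}+\frac{2m^2}{q^2}\Big]\d\sigma_T\nonumber\\
&+(1-u^2)\,\d\sigma_L\Big\},
\end{align}
for $|u|\le\beta$. Here $\d\sigma_T$ and $\d\sigma_L$ are the cross sections for a
photon of squared mass $q^2$ with transverse (summed) and longitudinal
polarization.

The longitudinal polarization vector can be written as
\begin{equation}
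\varepsilon_L=\frac{k}{\sqrt{q^2}}-\frac{\sqrt{q^2}}{m_T+k_T}\,(1,-1,0,0),
\end{equation}
so $k\cdot J=0$ implies $\d\sigma_L=\mathcal{O}(q^2)$. The transverse vectors do
not depend on $q^2$. For a pair separated from all partons, $J$ is regular in
$q^2$ at $q^2=0$. Hence
\begin{equation}\label{eq:limit}
\frac{\d\sigma_T}{\d\sigma_\gamma}=1+\mathcal{O}\Big(\frac{q^2}{Q^2}\Big),\qquad
\frac{\d\sigma_L}{\d\sigma_\gamma}=\mathcal{O}\Big(\frac{q^2}{Q^2}\Big),
\end{equation}
where $\d\sigma_\gamma$ is the real-photon cross section and $Q$ is the scale on
which $J$ varies.\footnote{For a Higgs boson decay the comparison is made at fixed
Higgs momentum and decay angles, so that the peak stays at
$m_{\ell\ell\gamma}=m_h$. Pairs from jet fragmentation are not covered by
Eq.~(\ref{eq:limit}) and count as mis-identified jets.}

At leading power, a photon is therefore replaced by an accepted pair with a
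probability $P_\ell$ that does not depend on the process. Integrating
Eq.~(\ref{eq:fact}) over $4m^2/(1-u^2)<q^2<M^2$ gives
\begin{align}\label{eq:Pint}
P_\ell=\frac{\alpha}{2\pi}\int_0^v\d u\,\Big[&\frac{1+u^2}{2}
\ln\frac{M^2(1-u^2)}{4m^2}\nonumber\\
&+\frac{1-u^2}{2}-\frac{2m^2}{M^2}\Big],
\end{align}
with $v$ capped at $(1-4m^2/M^2)^{1/2}$. The result is
\begin{align}\label{eq:P}
P_\ell=\frac{\alpha}{2\pi}\Big\{&\Big(\frac{v}{2}+\frac{v^3}{6}\Big)
\Big[\ln\frac{M^2(1-v^2)}{4m^2}-\frac53\Big]\nonumber\\
&+\frac43\,\mathrm{artanh}\,v-\frac{2m^2v}{M^2}\Big\},
\end{align}
as can be checked by differentiation, using $4-3v^2-v^4=(1-v^2)(4+v^2)$. With no
lepton threshold and $M\gg m$, it reduces to the familiar
\begin{equation}\label{eq:Pfull}
P_\ell=\frac{\alpha}{3\pi}\Big(\ln\frac{M^2}{m^2}-\frac53\Big).
\end{equation}
Values of $P=P_e+P_\mu$ are listed in Table~\ref{tab:P}.

The power corrections are small because the spectrum falls as $1/q^2$: the mean
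$q^2$ of accepted pairs is about $0.6~\mathrm{GeV}^2$. In Higgs boson decays $Q$
is of the order of the weak scale. In the continuum, a quark propagator next to
the photon is least virtual when the quark sits at the edge of the cuts, with
$\Delta R=0.4$ and both transverse momenta at 30~GeV. There
$Q^2=2(30~\mathrm{GeV})^2(1-\cos0.4)=142~\mathrm{GeV}^2$, and the expansion
parameter is 0.4\%. The amplitude for $Z$ exchange is suppressed by
$q^2/M_Z^2<10^{-3}$.

\begin{table}[t]
\begin{ruledtabular}
\begin{tabular}{llllll}
$k_T$~(GeV) & $P_e$~(\%) & $P_\mu$~(\%) & $P$~(\%) & $\epsilon_\gamma$ & bound~(\%)\\\hline
30 & 0.718 & 0.244 & 0.962 & 0.411 & 1.83\\
40 & 0.829 & 0.277 & 1.106 & 0.524 & 1.64\\
60 & 0.946 & 0.310 & 1.255 & 0.672 & 1.66\\
80 & 1.006 & 0.326 & 1.332 & 0.756 & 1.60\\
120 & 1.068 & 0.341 & 1.408 & 0.829 & 1.63\\
$\infty$ & 1.187 & 0.361 & 1.547 & 0.863 & \\
\end{tabular}
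\end{ruledtabular}
\caption{The probabilities of Eq.~(\ref{eq:P}) for $\alpha=1/137.04$, and the
photon efficiency of Eq.~(\ref{eq:effgam}). The last column is $P$ divided by the
$\epsilon_\gamma$ of the following row, rounded down.}
\label{tab:P}
\end{table}

\subsection{Transfer of a diphoton analysis}
Take any analysis of $(b\bar{b})(\gamma\gamma)$, cut-based or multivariate, and
supply it with a pair in place of one photon. Either photon can convert. The rate
at given momenta is thus the diphoton rate multiplied by
\begin{equation}\label{eq:weight}
\epsilon\,\frac{P(k_{T1})}{\epsilon_\gamma(k_{T1})}
+\epsilon\,\frac{P(k_{T2})}{\epsilon_\gamma(k_{T2})}.
\end{equation}
Averaging this weight would require the photon spectra of every process, so we
bound it instead. Both $P$ and $\epsilon_\gamma$ increase with $k_T$. Between two
successive rows of Table~\ref{tab:P}, their ratio is therefore at least the entry
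in the last column, and $P/\epsilon_\gamma\ge1.6\%$ for all $k_T\ge30$~GeV. The
weight~(\ref{eq:weight}) is then nowhere smaller than
\begin{equation}\label{eq:w}
w=3.2\%\times\epsilon.
\end{equation}

Now suppose that each pair is kept only with probability
$1.6\%\times\epsilon_\gamma/P\le1$. This is a possible analysis, although a
wasteful one, so its sensitivity is a lower bound on what can be achieved. It
makes the weight equal to $w$ everywhere, for the signal at any $\kappa_\lambda$
and for every background with two prompt photons. A background with one photon
and one mis-identified jet receives $w/2$ from conversion of the photon and, by
assumption (c), at most $w/2$ from the jet. We take the maximum. By assumption
(b), all reconstructed distributions are then those of the diphoton analysis
multiplied by $w$.

Let $n_i$ be the Standard Model yields in the bins of the diphoton analysis, and
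$\nu_i(\xi)$ the yields under the hypothesis being tested, with nuisance
parameters $\xi$. The expected test statistic is~\cite{Cowan}
\begin{align}
t_{\gamma\gamma}&=\min_\xi\,[D(\xi)+c(\xi)],\nonumber\\
D&=2\sum_i\Big(\nu_i-n_i+n_i\ln\frac{n_i}{\nu_i}\Big),
\end{align}
where $c\ge0$ contains the external constraints. Scaling all yields by $w$ turns
$D$ into $wD$ and leaves $c$ unchanged. Since $w<1$, we have $wD+c\ge w(D+c)$ for
every $\xi$, and so
\begin{equation}\label{eq:transfer}
t_{\ell\ell\gamma}\ \ge\ w\,t_{\gamma\gamma}.
\end{equation}
For the significance $Z=\sqrt{t}$, and for the precision on the self-coupling in
the Gaussian approximation, this means
\begin{equation}\label{eq:scaling}
Z_{\ell\ell\gamma}\ge\sqrt{w}\,Z_{\gamma\gamma},\qquad
\delta\kappa_\lambda^{\ell\ell\gamma}\le
\delta\kappa_\lambda^{\gamma\gamma}/\sqrt{w}.
\end{equation}
These bounds hold at lowest order in $\alpha$ and at leading power in $M^2$, for
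the backgrounds and systematic uncertainties of the diphoton analysis. They treat
$\epsilon$ as known. It can be calibrated on the much larger sample of single
Higgs boson events.

\subsection{Comparison with LHC results}
Three checks can be made with published numbers. The first concerns the
normalization. For $M=30$~GeV, the factor $(1-q^2/m_h^2)^3$ in the decay
rate~\cite{KW} adds $-0.17$ to the bracket of Eq.~(\ref{eq:Pfull}), and we obtain
$2P_e=3.12\%$ and $2P_\mu=1.47\%$. The branching ratios used by ATLAS,
$7.20\times10^{-5}$ and $3.42\times10^{-5}$~\cite{ATLAS2}, are 3.17\% and 1.51\%
of $\mathrm{BR}(h\to\gamma\gamma)=2.27\times10^{-3}$~\cite{YR4}.

The second concerns the common scaling of signal and background. In mass windows
holding 90\% of the signal, the nine Dalitz categories of~\cite{ATLAS2} contain
122 expected signal events and 3495 continuum events fitted to data. The diphoton
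analysis of the same data has 5653 and 128\,774~\cite{ATLASgg}. The ratios are
\begin{equation}
S_{\ell\ell\gamma}/S_{\gamma\gamma}=2.16\%,\qquad
B_{\ell\ell\gamma}/B_{\gamma\gamma}=2.71\%.
\end{equation}
They agree to about 25\%, although the cuts and resolutions differ, the pair
masses extend to 30~GeV, and all mis-identified objects are included.

The third concerns the efficiency. The ATLAS signal ratio is 46\% of the ratio of
branching ratios, 4.68\%. In our `LHC' parametrization, $w=1.6\%$ is 52\% of the
corresponding 3.09\%, so it asks for little more than has been achieved.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Analysis}
\label{sec:analysis}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{$hh\to(b\bar{b})(\gamma^*\gamma)$}
We use the selection of~\cite{Goncalves} with one photon replaced by a pair. The
photon, the pair and the jets must have $p_T>30$~GeV, $|\eta|<2.5$ and mutual
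separations $\Delta R>0.4$. There may be at most three jets, two of them
$b$-tagged, and no further leptons. The mass cuts are
\begin{gather}
|m_{bb}-m_h|<25~\mathrm{GeV},\quad|m_{\ell\ell\gamma}-m_h|<3~\mathrm{GeV},\nonumber\\
m_{bb\ell\ell\gamma}>400~\mathrm{GeV}.
\end{gather}
Of the three windows on the diphoton mass studied in~\cite{Goncalves}, this is
the widest and least favourable. The yields that follow from Eq.~(\ref{eq:w}) are
given in the upper part of Table~\ref{tab:main}.

\begin{table*}[t]
\begin{ruledtabular}
\begin{tabular}{llll}
parent diphoton process & $N_{30~\mathrm{ab}^{-1}}(\gamma\gamma)$~\cite{Goncalves} &
$N_{30~\mathrm{ab}^{-1}}(\ell\ell\gamma,~\mathrm{ideal})$ &
$N_{30~\mathrm{ab}^{-1}}(\ell\ell\gamma,~\mathrm{LHC})$\\\hline
$\mathbf{hh}$ & 3160 & 101.1 & 50.6\\\hline
$\mathbf{t\bar{t}h}$ & 1090 & 34.9 & 17.4\\
$\mathbf{Zh}$ & 203 & 6.5 & 3.2\\
$\mathbf{b\bar{b}}\gamma\gamma$ & 1560 & 49.9 & 25.0\\
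$\mathbf{jj}\gamma\gamma$, mis-tagged $b\bar{b}$ & 1100 & 35.2 & 17.6\\
$\mathbf{b\bar{b}}\gamma\mathbf{j}$, mis-identified jet & 1900 & 60.8 & 30.4\\
total transferred background & 5860 & 187.5 & 93.8\\
allowance for other backgrounds (estimate) & & 37.5 & 18.8\\\hline
$S/B$ with (without) the allowance & & 0.45 (0.54) & 0.45 (0.54)\\
$Z$ with (without) the allowance & & 6.3 (6.8) & 4.5 (4.8)\\\hline
$S/B$ in the $Z\gamma$ analysis of~\cite{AP} & & 0.037 & 0.024\\
$Z$ in the $Z\gamma$ analysis of~\cite{AP} & & 2.3 & 1.3\\
\end{tabular}
\end{ruledtabular}
\caption{Expected events at 100~TeV and 30~ab$^{-1}$. The second column is from
Table~I of~\cite{Goncalves}, rounded as it is there. The third and fourth are
obtained from it with $w=3.2\%$ and $w=1.6\%$. Significances are statistical and
follow from Eq.~(\ref{eq:Z}).}
\label{tab:main}
\end{table*}

There are also backgrounds in which the two leptons do not come from one photon.
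Their amplitudes have no pole at $q^2=0$, so their rates are proportional to
$M^2$. The same holds for their interference with the pole, because its leading
term varies as $\mathrm{e}^{\pm i\phi}$ and averages to zero. The normalizations
that follow are order-of-magnitude estimates.

The largest is $t\bar{t}\gamma$ with two accidentally collinear leptons. In the
$W^-$ rest frame, $q^2=M_WE_+(1-\cos\chi)$, where $E_+$ is the $\ell^+$ energy and
$\chi$ is the angle between the leptons. For an isotropic decay and
$E_+\sim M_W/2$, the probability of $q^2<M^2$ is about $M^2/M_W^2$. The dileptonic
cross section is 7.94~pb~\cite{AP}, or $2.4\times10^8$ events, of which at most
half contain $ee$ or $\mu\mu$. From the cut flow of~\cite{Goncalves} we take the
signal efficiency of the object and jet requirements, 4.7\%, and the $t\bar{t}h$
efficiency of the mass cuts, 6.1\%. With a further $6/125$ for the
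$m_{\ell\ell\gamma}$ window,
\begin{equation}
N\sim\frac{2.4\times10^8}{2}\,\frac{M^2}{M_W^2}\times0.047\times0.061\times
\frac{6}{125}\simeq16,
\end{equation}
for a pair efficiency similar to that of a photon. According to~\cite{AP},
$t\bar{t}$ with a mis-identified photon adds 13--18\% to this.

A Drell--Yan pair of mass near $m_h$ can radiate a photon hard enough to leave the
leptons collinear. Their energy fractions $x_\pm$ are distributed as
$(\alpha/2\pi)(x_+^2+x_-^2)/[(1-x_+)(1-x_-)]$. Integrating near $x_++x_-=1$ gives
the probability
\begin{equation}
\frac{\alpha}{2\pi}\frac{M^2}{m_h^2}\,(4\,\mathrm{artanh}\,v-2v)\simeq2\times10^{-6}
\end{equation}
for $v\simeq0.9$. The $b\bar{b}\ell^+\ell^-$ cross section is 107~pb~\cite{AP},
and the tail of the $Z$ peak places less than 1\% of it in the mass window. With
the efficiencies above, less than one event remains.

Lastly, a single electron in $t\bar{t}\gamma$ can be mistaken for a pair. The
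corresponding diphoton background is absent from~\cite{Goncalves}. The same cross
section implies about $5\times10^8$ events with an electron. The overall
$t\bar{t}h$ efficiency of $4\times10^{-4}$ and the window factor reduce these to
$10^4$. For an $e\to\gamma$ rate of 2\%, assumption (c) leaves two or three events.

These estimates add up to about 20 events. To cover them, we include an allowance
of 20\% of the transferred background. We compute the significance
from~\cite{Cowan}
\begin{align}\label{eq:Z}
Z^2&=2\left[(S+B)\ln(1+S/B)-S\right]\nonumber\\
&=2\int_0^S\frac{S-x}{B+x}\,\d x,
\end{align}
and obtain $S/B=0.45$, with $4.5\sigma$ in the `LHC' parametrization and
$6.3\sigma$ in the `ideal' one.\footnote{The signal in~\cite{Goncalves} is
normalized to 3.72~fb, below the 4.31~fb of~\cite{AP}. Normalizing both to the
more recent gluon-fusion value $\sigma(hh)=1224$~fb~\cite{Mangano} would lower our
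significances by 13\% and those of~\cite{AP} by 25\%.}

The result depends only mildly on the estimates. If the allowance is raised from
20\% to 100\%, the significances become $3.5\sigma$ and $5.0\sigma$. An increase of
that size would equally accommodate a jet-to-pair rate almost six times that of
assumption (c). Should the top background prove large, lowering $M$ to 1~GeV
divides it by six and reduces $w$ by less than 19\%. It can also be measured
directly with $e\mu$ pairs.

Equation~(\ref{eq:transfer}) is not limited to counting experiments. With a binned
likelihood in $m_{hh}$, Ref.~\cite{Goncalves} reaches $5\sigma$ in the diphoton
channel with 0.2--0.3~ab$^{-1}$, depending on the mass window. The second form of
Eq.~(\ref{eq:Z}) shows that multiplying $B$ by 1.2 divides $Z^2$ by at most 1.2 in
each bin. If the allowance is distributed like the other backgrounds, discovery
therefore requires
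\begin{equation}
\mathcal{L}_{5\sigma}\lesssim\frac{1.2\times0.3~\mathrm{ab}^{-1}}{w}\simeq
\begin{cases}23~\mathrm{ab}^{-1}&\text{(LHC)},\\11~\mathrm{ab}^{-1}&\text{(ideal)}.\end{cases}
\end{equation}

\subsection{$hh\to(b\bar{b})(Z\gamma)$}
Scaled to 30~ab$^{-1}$, the analysis of~\cite{AP} has $S=75$ and $B=3150$ in its
LHC parametrization, and $S=140$ and $B=3810$ in its ideal one. The corresponding
significances are $1.3\sigma$ and $2.3\sigma$. It would need 11 and 8 times more
luminosity to match the counting results above. Its ideal parametrization also
improves the $b$-tagging and all other efficiencies, which ours does not.

Part of the difference comes from the 50~GeV window on $m_{\ell\ell\gamma}$ used
in~\cite{AP}. If the background there were flat, a 6~GeV window would give
$3.7\sigma$ and $6.3\sigma$. We do not count this as a result, since it ignores
signal losses and $t\bar{t}h$ production with $h\to Z\gamma$. The two regions of
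$m_{\ell\ell}$ are disjoint, so any such gain would add to ours.

\subsection{The self-coupling}
The 5\% precision on $\kappa_\lambda$ found in~\cite{Goncalves} becomes, by
Eq.~(\ref{eq:scaling}), 40\% in the `LHC' parametrization and 28\% in the `ideal'
one. The allowance increases these by a factor of at most $\sqrt{1.2}$.

The transfer applies equally to more powerful analyses. If the photon threshold
is at least 30~GeV and pairs are identified as efficiently as photons,
Eq.~(\ref{eq:weight}) is bounded by $w=2P(30~\mathrm{GeV})=1.92\%$. Under these
conditions, and including the allowance, the 3.6\% of~\cite{Gallo} becomes 28\%.
The 2\% obtained there with the best $b$-jet resolution becomes 16\%.

For orientation, the published 14\% and 22\% of the other two leptonic final
states~\cite{Fontanesi,Gallo} combine to 11.8\% if treated as independent. Adding
a 28\% measurement gives 10.9\%, which is equivalent to 17\% more luminosity. This
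combination is only indicative, as the three inputs assume different detectors.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Discussion and Conclusions}
\label{sec:conc}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
We have shown that $hh\to(b\bar{b})(\ell^+\ell^-\gamma)$ at low dilepton mass is,
at leading power, a copy of the diphoton channel with a fraction $w$ of the
luminosity. For a detector with pair efficiency $\epsilon$ and the photon
performance of~\cite{Goncalves}, $w=3.2\%\times\epsilon$ can be achieved. A final
state that had been set aside as negligible then yields 50--100 signal events at
30~ab$^{-1}$, over a background little more than twice as large. Using the
$m_{hh}$ distribution, it can establish Higgs boson pair production on its own.

As a probe of the self-coupling, the channel is comparable to
$(b\bar{b})(\ell^+\ell^-)+\slashed{E}_T$. It does not surpass the projection for
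$(b\bar{b})(4\ell)$, and it improves the precision of
$(b\bar{b})(\gamma\gamma)$ by a relative amount of only about 1\%. Since $w$ does
not depend on the production mechanism or the collider energy, future improvements
of the diphoton analysis carry over automatically.

The analysis places four demands on the detector.
\begin{enumerate}
\item Isolation and triggering must treat the pair as one object.
\item Its softer lepton must be reconstructed down to about 5~GeV. By
Eq.~(\ref{eq:P}), a threshold of 20~GeV would remove 64\% of the accepted pairs at
$k_T=60$~GeV.
\item Nearly parallel electron tracks must be resolved and assigned to the primary
vertex. By Eq.~(\ref{eq:Pfull}), 44\% of all pairs are electron pairs lighter than
0.1~GeV.
\item Single electrons must be mistaken for pairs at a rate of no more than a few
times $10^{-4}$. This calls for a veto on any third track.
\end{enumerate}

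We have assumed, and not demonstrated, that this performance survives the pile-up
of the FCC-hh. We also inherit the list of backgrounds of~\cite{Goncalves}, which
omits single Higgs boson production in gluon fusion. A full simulation should
address both points, and should replace our estimate of the $t\bar{t}\gamma$
background.

\end{document}
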